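\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Packing and Covering Large Cliques in Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a multigraph has at most $\nu$ edge-disjoint copies of $K_k$, then
some set of at most $\binom k2\nu$ edges meets every copy. For
triangles, Tuza conjectured that the factor $3$ can be lowered to $2$.
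For general $k$, Yuster proved that the factor $\lfloor k^2/4\rfloor$
suffices when $\nu$ is replaced by its fractional relaxation. We
determine the best factor for multigraphs asymptotically: it is
$(1-o(1))\binom k2$, so the trivial bound is essentially sharp. In
simple graphs, the same ratio occurs for a graph obtained from $K_k$ by
deleting $o(k^2)$ edges. The examples are assembled from pairs of
projective planes, and we analyze them using invariant random covers of
a homogeneous structure.
\end{abstract}

\section{Introduction}
How many edges must be removed from a multigraph $G$ in order to destroy
all of its $k$-cliques? Write $\tau_k(G)$ for the answer, and write
$\nu_k(G)$ for the largest number of pairwise edge-disjoint copies of
$K_k$ in $G$. Parallel edges count as different edges, so we could
equally well speak of graphs with positive integer edge weights. Each
clique in a largest packing must lose an edge, and every other clique
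uses an edge of that packing. Hence
\begin{equation}\label{eq:trivial}
\nu_k(G)\le\tau_k(G)\le\binom k2\nu_k(G).
\end{equation}
Tuza~\cite{Tuza} conjectured that $\tau_3(G)\le2\nu_3(G)$ for every
simple graph $G$, and Chapuy, DeVos, McDonald, Mohar, and
Scheide~\cite{CDMMS} extended the conjecture to multigraphs. We study the
corresponding question for larger cliques.

\begin{problem}\label{prob}
Find the least constant $c_k$ such that $\tau_k(G)\le c_k\nu_k(G)$ for
all multigraphs $G$.
\end{problem}

For triangles, the upper bound in \eqref{eq:trivial} is known not to be
sharp. Haxell~\cite{Haxell} obtained the factor $66/23$ for simple
graphs; see \cite{Yi,Wang,Third} for recent improvements. The factor
$2.92$ for multigraphs was proved in~\cite{CDMMS}.

Much stronger bounds hold for the fractional relaxation $\nu_k^*$ of
$\nu_k$. Krivelevich~\cite{Krivelevich} proved $\tau_3\le2\nu_3^*$.
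Yuster~\cite{Yuster12} generalized this to
\begin{equation}\label{eq:yuster}
\tau_k(G)\le\lfloor k^2/4\rfloor\,\nu_k^*(G),
\end{equation}
and later showed that \eqref{eq:yuster} holds for all
multigraphs~\cite{Yuster24}. Using a theorem of Haxell and
R\"odl~\cite{HR}, he deduced that
$\tau_k(G)\le\lfloor k^2/4\rfloor\nu_k(G)+o(n^2)$ for simple graphs on
$n$ vertices.

In the other direction, Tang and Diao~\cite{TD} observed that large
complete graphs have $\tau_k/\nu_k$ close to $k/2$, and they suggested
that for simple graphs some bound between $k/2$ and $\binom k2$ holds.
Aharoni and Zerbib~\cite{AZ} studied the problem in which the cliques of
a simple graph are replaced by an arbitrary family of $k$-sets. In that
setting they obtained the ratio $(1/4-o(1))k^2$ from a pair of projective
planes.

These results make $\lfloor k^2/4\rfloor$, which equals Tuza's constant
when $k=3$, a natural candidate for $c_k$. We show that the true value is
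asymptotically twice as large.

\begin{theorem}\label{thm:main}
For every $\eta>0$ and every sufficiently large $k$, there is a multigraph
$G$ with
\[
\tau_k(G)\ge(1-\eta)\binom k2\nu_k(G)>0.
\]
Consequently, $c_k=(1-o(1))\binom k2$.
\end{theorem}

\noindent This solves Problem~\ref{prob} asymptotically. We know of no
earlier example with $\tau_k>\lfloor k^2/4\rfloor\nu_k$. Our construction
needs parallel edges, and the best constant for $K_k$ in \emph{simple}
graphs remains open. However, only a small fraction of the edges of each
clique have parallel copies. This lets us obtain the same ratio in simple
graphs when $K_k$ is replaced by a suitable nearly complete graph
(Theorem~\ref{thm:simple}).

Section~\ref{sec:summary} describes the construction and reduces
Theorem~\ref{thm:main} to a single lemma. The building block is a partite
form of the pair of planes used by Aharoni and Zerbib. The main point is
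that copies of this block can be glued so that each clique passes through
many of them, while a cover must still pay nearly the full price in an
average block. Section~\ref{sec:cons} gives two consequences.

The lemma is proved in Sections~\ref{sec:inv}--\ref{sec:clique}. In
Section~\ref{sec:inv} we use a Ramsey theorem of Evans, Hubi\v cka, and
Ne\v set\v ril~\cite{EHN} to turn cheap covers into an invariant random
cover of one infinite structure, and in Section~\ref{sec:indep} we prove
an independence property of such covers. Section~\ref{sec:gadget} studies
a single block, and Section~\ref{sec:clique} finds an uncovered clique.

\section{Definitions and Proof Summary}\label{sec:summary}
Throughout, $r\ge3$ is an integer, $q$ is a prime, and
\[
a=q+1,\qquad S=\binom r2.
\]
Let $P=(\Fq\cup\{\infty\})\times\Fq$. The $a$ sets $\{i\}\times\Fq$ are the
\emph{columns} of $P$, and the $q^2$ sets
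\[
\ell_{\alpha,\beta}=\{(i,\alpha+\beta i):i\in\Fq\}\cup\{(\infty,\beta)\}
\qquad(\alpha,\beta\in\Fq)
\]
are its \emph{lines}. This is the usual truncated projective plane. Each
line meets each column once, each point lies on $q$ lines, and two
distinct lines have exactly one common point.

We use two kinds of symmetry. The \emph{translations}, given by
$(i,y)\mapsto(i,y+\alpha+\beta i)$ and $(\infty,y)\mapsto(\infty,y+\beta)$,
preserve every column and act transitively on the lines. Also, the points
of $P$ correspond to the affine lines of the $(\alpha,\beta)$-plane, and
the columns to the parallel classes. Thus the affine group acts
transitively on $P$, mapping lines to lines and columns to columns.

\begin{definition}
The structure $D$ has vertex set $P\cup P'$, where $P'$ is a disjoint copy
of $P$. Two vertices in different columns of the same copy are joined by a
\emph{blue} edge. Every vertex of $P$ is joined to every vertex of $P'$ by
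a \emph{red} edge. The \emph{tiles} of $D$ are the cliques $\ell\cup\ell'$,
where $\ell$ is a line of $P$ and $\ell'$ is a line of $P'$.
\end{definition}

\noindent The structure $D$ is vertex-transitive, and any two of its tiles
share a red edge. The $q^2$ red edges between a column of $P$ and a column
of $P'$ meet all the tiles.

\begin{definition}\label{def:system}
A \emph{system} is a simple graph whose edges are colored red and blue,
together with two families of vertex sets, called \emph{tiles} and
\emph{gadgets}, such that:
\begin{enumerate}[(i)]
\item the edges and tiles contained in any gadget form a copy of $D$;
\item every red edge lies in exactly one gadget, and every tile lies in a
gadget;
\item every clique of order $ra$ can be partitioned into $r$ blue cliques
of order $a$ so that the union of any two of them is a tile; and
\item there is no red $K_{r+1}$.
\end{enumerate}
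A \emph{cover} of a red-blue graph is a set $T$ of red edges containing an
edge of every clique of order $ra$. We write $T[\Gamma]$ for the set of
edges of $T$ inside the gadget $\Gamma$.
\end{definition}

\noindent The $S$ tiles in Condition~(iii) lie in $S$ different gadgets,
since $D$ has no red triangle. Note also that the set of all red edges of
a system is a cover.

Every system has a cover that uses $q^2$ edges of each gadget. Such a cover
meets each clique of order $ra$ in $S$ different tiles, so one might expect
to do much better. The key lemma says that in some systems almost nothing
can be saved.

\begin{lemma}\label{lem:key}
Let $r\ge3$ and $0<\eps<1$. For every sufficiently large prime $q$, there
is a finite system with at least one gadget, and a positive integer weight
$w_\Gamma$ for each gadget $\Gamma$, such that every cover $T$ satisfies
\[
\sum_\Gamma w_\Gamma\,|T[\Gamma]|\ge(1-\eps)q^2\sum_\Gamma w_\Gamma .
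\]
\end{lemma}

We assume Lemma~\ref{lem:key} for now. The next step removes the weights,
by making copies of each gadget in proportion to its weight.

\begin{lemma}\label{lem:lift}
Let $r\ge3$ and $0<\eps<1$. For every sufficiently large prime $q$, there
are a finite simple red-blue graph $G_0$ and an integer $M\ge1$ such that:
\begin{enumerate}[(a)]
\item $G_0$ has no red $K_{r+1}$, and each clique of order $ra$ consists
of $r$ blue cliques of order $a$ with only red edges between them;
\item any family of cliques of order $ra$, no two sharing a red edge, has
at most $M/S$ members;
\item every cover of $G_0$ has at least $(1-\eps)q^2M$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the system $X$ and the weights from Lemma~\ref{lem:key}. Let $L$ be a
common multiple of the weights, and let
$\Omega=\prod_\Gamma\{1,\dots,L/w_\Gamma\}$. For a vertex $x$ of $X$ and
$z\in\Omega$, put
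\[
x^z=\bigl(x,\ (z_\Gamma)_{\Gamma\not\ni x}\bigr).
\]
The vertices of $G_0$ are all the objects $x^z$. For each edge $xy$ of $X$
and each $z\in\Omega$, join $x^z$ to $y^z$ in the color of $xy$.

For a gadget $\Gamma$, the map $x\mapsto x^z$ on $\Gamma$ does not depend on
$z_\Gamma$. Thus each choice of the other coordinates gives a copy of
$\Gamma$ in $G_0$, which we call a \emph{lift} of $\Gamma$. If $xy$ is a red
edge of $\Gamma$, then no other gadget contains both $x$ and $y$, so the
edge $x^zy^z$ determines all coordinates of $z$ except $z_\Gamma$. Hence
each red edge of $G_0$ belongs to exactly one lift. The gadget $\Gamma$ has
$w_\Gamma|\Omega|/L$ lifts. Let $M=(|\Omega|/L)\sum_\Gamma w_\Gamma$ be the
total number of lifts.

A clique of $G_0$ projects injectively to a clique of $X$, with the same
colors, and (a) follows. Any two vertices of the clique agree on the
coordinates that they both record, so a single $z\in\Omega$ represents all
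of them. Therefore a clique of order $ra$ contains tiles of $S$ different
lifts. Two cliques containing tiles of the same lift share a red edge, which
proves (b).

Finally, let $T$ be a cover of $G_0$. For each $z$, the set
$T_z=\{xy:x^zy^z\in T\}$ is a cover of $X$. If $z$ is uniformly random, then
$\E|T_z[\Gamma]|$ is the average number of edges of $T$ in a lift of
$\Gamma$. Hence
\[
|T|=\frac{|\Omega|}{L}\,\E\sum_\Gamma w_\Gamma|T_z[\Gamma]|
\ge(1-\eps)q^2M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r\ge3$ and $\eps\in(0,1)$ with $(1-\eps)(1-1/r)>1-\eta$. Let $q$ be
the largest prime with $r(q+1)\le k-r-1$. By the Prime Number Theorem,
$q=(1-o(1))k/r$, so for large $k$ we have
\begin{equation}\label{eq:params}
(1-\eps)q^2S\ge(1-\eta)\binom k2 .
\end{equation}
Take $G_0$ and $M$ from Lemma~\ref{lem:lift}, and let $N$ be the number of
red edges of $G_0$. Add $k-ra$ new vertices, joined in blue to each other
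and to all old vertices. Then replace every blue edge by $N+1$ parallel
edges, and call the result $G$.

Each copy of $K_k$ in $G$ contains a clique of order $ra$ in $G_0$. Red edges
have multiplicity one, so $\nu_k(G)\le M/S$. Also, the red edges meet all
copies of $K_k$. Hence a smallest set meeting all copies has at most $N$
edges, and it omits some edge of each blue parallel class. Every clique of
order $ra$ in $G_0$ extends to a $K_k$ using blue edges, so the red edges of
this smallest set form a cover of $G_0$. Thus
$\tau_k(G)\ge(1-\eps)q^2M>0$, and the theorem follows from
\eqref{eq:params} and \eqref{eq:trivial}.
\end{proof}

\section{Consequences}\label{sec:cons}
For a graph or directed graph $H$, define $\tau_H$ and $\nu_H$ as above, with
copies of $H$ in place of copies of $K_k$. Yuster~\cite{Yuster24} proved that
$\tau_H\le\lfloor k^2/4\rfloor\nu_H^*$ in all directed multigraphs when $H$ is
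a tournament on $k$ vertices. If we orient a multigraph acyclically, then its
copies of $K_k$ become exactly the copies of the transitive tournament $T_k$.
Hence Theorem~\ref{thm:main} gives the following.

\begin{corollary}
The least constant $c$ such that $\tau_{T_k}\le c\,\nu_{T_k}$ in all directed
multigraphs is $(1-o(1))\binom k2$.
\end{corollary}

The blue edges serve only to single out the intended cliques. If we are
allowed to alter $K_k$ slightly, then the same job can be done without
parallel edges.

\begin{theorem}\label{thm:simple}
For every $\eta>0$ and every sufficiently large $k$, there are a graph $H$ on
$k$ vertices and a simple graph $G$ with
$\tau_H(G)\ge(1-\eta)\binom k2\nu_H(G)>0$. In particular, $H$ has at least
$(1-\eta)\binom k2$ edges.
\end{theorem}

\begin{proof}
Take $r,\eps,q,G_0,M,N$ as in the proof of Theorem~\ref{thm:main}, and put
$h=k-ra\ge r+1$. Start with the complete $r$-partite graph having classes
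$B_1,\dots,B_r$ of size $a$. Form $H$ by adding a clique $\{v_1,\dots,v_h\}$
and joining $v_i$ to all of $B_i$ for each $i\le r$.

Let $G$ consist of the red graph of $G_0$ together with the following
attachments. By Lemma~\ref{lem:lift}(a), the red edges of each clique of order
$ra$ form a complete $r$-partite graph with classes of size $a$. Extend it to a
copy of $H$ in $N+1$ ways, each time using $h$ new vertices.

The red graph has no $K_h$, and a clique of $G$ containing both old and new
vertices has order $2$. Hence, in any copy of $H$, the set $\{v_1,\dots,v_h\}$
is one of the added cliques. That clique has exactly $ra$ outside neighbors,
and together with them it induces a copy of $H$. So $G$ has no copies of $H$
besides the ones we built, and $\nu_H(G)\le M/S$.

The red edges meet all copies of $H$, so a smallest set meeting all copies has
at most $N$ edges. For each clique of order $ra$ in $G_0$, this set avoids one
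of the $N+1$ attachments, and therefore contains a red edge of the clique. Thus
$\tau_H(G)\ge(1-\eps)q^2M$, and \eqref{eq:params} completes the proof.
\end{proof}

\section{Invariant Covers}\label{sec:inv}
A set of vertices in a system is \emph{closed} if it contains the gadget of each
red edge inside it. Gadgets are closed, as are sets with no red edge and
intersections of closed sets. A closed set induces a system. The \emph{closure}
of a set is the smallest closed set containing it.

\begin{definition}
Closed sets $A_1$ and $A_2$ are \emph{free over} $C$ if $A_1\cap A_2=C$ and no
edge joins $A_1\setminus C$ to $A_2\setminus C$. They are \emph{apart} if they
are free over $\emptyset$.
\end{definition}

\noindent In this situation $A_1\cup A_2$ is closed. Conversely, two systems can
be glued along a common closed set $C$, adding no edges, tiles, or gadgets. This
\emph{free amalgam} is again a system. Indeed, each side keeps its induced
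structure, each clique lies in one side, and a red edge lying in both sides has
its unique gadget inside $C$.

We may encode a system by relations for its edges and tiles, together with the
set-valued function that sends a red edge to its gadget and every other pair to
$\emptyset$. The substructures are then exactly the closed sets, and the finite
systems form a free amalgamation class in the sense of~\cite{EHN}. Theorem~1.3 of
that paper states that the class of all linear orderings of the members of any
such class is a Ramsey class. For systems this reads as follows, where a
\emph{copy} always means a closed subset isomorphic to the given ordered system.

\begin{theorem}[Evans--Hubi\v cka--Ne\v set\v ril~\cite{EHN}]\label{thm:ehn}
Let $A$ and $X$ be finite systems with linearly ordered vertex sets, and let
$N\ge1$. There is a finite ordered system $X'$ such that, whenever the copies of
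$A$ in $X'$ are colored with $N$ colors, $X'$ contains a copy of $X$ in which all
copies of $A$ have the same color.
\end{theorem}

Let $\U$ be the Fra\"iss\'e limit of the class of finite systems. This is a
countable system in which every finite set has a finite closure, every finite
system occurs as a closed set, and every isomorphism between finite closed sets
extends to an automorphism. We refer to the last property as \emph{homogeneity}.
Write $\Aut_C$ for the group of automorphisms of $\U$ fixing $C$ pointwise. By
embedding a free amalgam and applying homogeneity, we obtain the following
extension property:
\begin{equation}\label{eq:ext}
\parbox{0.85\textwidth}{if $A$, $N$, and $C\subseteq A\cap N$ are finite closed
sets, then there is $g\in\Aut_C$ such that $gA$ and $N$ are free over $C$.}
\end{equation}

A random cover of $\U$ is \emph{invariant} if all automorphisms preserve its law.
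It is \emph{ergodic} if, in addition, every event that is preserved up to null
sets by all automorphisms has probability $0$ or $1$. The proof of the next lemma
combines the Ramsey property with averaging over random orderings, an idea found
in the work of Angel, Kechris, and Lyons~\cite{AKL}.

\begin{lemma}\label{lem:invariant}
If the conclusion of Lemma~\ref{lem:key} fails for $r$, $\eps$, and $q$, then $\U$
has an ergodic invariant random cover $T$ such that
\begin{equation}\label{eq:cheap}
\E|T[\Gamma]|\le(1-\eps)q^2\quad\text{for every gadget }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Consider a finite system with at least one gadget. For every positive rational
probability distribution on its gadgets, some cover uses at most $(1-\eps)q^2$
edges per gadget on average. There are finitely many covers, so by continuity the
same is true for every distribution. By the Minimax Theorem, the system has a random
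cover satisfying \eqref{eq:cheap}. For a system with no gadget, the empty cover will
do.

List the finite ordered systems, up to isomorphism, as $A_1,A_2,\dots$, and let $X_n$
be an ordered disjoint union of $A_1,\dots,A_n$. Consider a finite ordered system $X'$
with a random cover satisfying \eqref{eq:cheap}. Restricting the cover to a copy of
$A_i$ gives a law on the covers of $A_i$. Color the copy by this law, with all
probabilities rounded down to multiples of $1/n$. The number of colors is bounded in
terms of $i$ and $n$. Hence, by $n$ applications of Theorem~\ref{thm:ehn}, we can choose
$X'$ so that it contains a copy of $X_n$ in which, for each $i\le n$, all copies of
$A_i$ have the same color. Let $\mu_i^n$ be the law on one of these copies of $A_i$.

For $i,j\le n$, the restriction of $\mu_j^n$ to any copy of $A_i$ in $A_j$ differs from
$\mu_i^n$ by at most $1/n$ on each outcome. Pass to a subsequence along which $\mu_i^n$
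converges to some $\mu_i$ for every $i$. The laws $\mu_i$ satisfy \eqref{eq:cheap} and
are exactly consistent under restriction.

For a finite closed set $C\subseteq\U$, let $\mu_C$ be the average of the appropriate
laws $\mu_i$ over all linear orderings of $C$. These laws depend only on the isomorphism
type of $C$. They are consistent, since a uniformly random ordering restricts to a
uniformly random ordering. By Kolmogorov's Extension Theorem, they define an invariant
random cover of $\U$ satisfying \eqref{eq:cheap}.

The invariant laws on covers of $\U$ form a compact convex set. On this set,
$\E|T[\Gamma]|$ is a continuous affine function that does not depend on $\Gamma$. Its
minimum is attained at an extreme point. An extreme point is ergodic, since otherwise we
could split it by conditioning on an invariant event.
\end{proof}

\section{Conditional Independence}\label{sec:indep}
From now on, $T$ is an ergodic invariant random cover of $\U$, and all closed sets are
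finite. Statements about random variables are understood to hold almost surely.

For a closed set $C$, let $\F_C$ be the $\sigma$-field of events preserved, up to null
sets, by every element of $\Aut_C$. Informally, $\F_C$ is the information that the cover
attaches to $C$. It grows with $C$, it includes the restriction of $T$ to $C$, and
$\F_\emptyset$ is trivial. We write $\E_C$ for conditional expectation given $\F_C$.

An automorphism $g$ acts on random variables by $(gf)(T)=f(g^{-1}T)$. If $f$ is
$\F_A$-measurable, then $gf$ is $\F_{gA}$-measurable and depends only on the restriction
of $g$ to $A$. By homogeneity, we can therefore transport $f$ along any isomorphism from
$A$ to a closed set. Note also that $\E_C[gf]=\E_Cf$ when $g\in\Aut_C$.

Jahel and Tsankov~\cite[Theorem~3.4]{JT} proved a result of the following kind for
$\aleph_0$-categorical structures. For $\U$ we give a direct proof using free
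amalgamation.

\begin{lemma}\label{lem:indep}
Let $A$ and $N$ be closed, and let $f$ be bounded and $\F_A$-measurable. Then
$\E_Nf=\E_{A\cap N}f$. Equivalently, $\F_A$ and $\F_N$ are conditionally independent given
$\F_{A\cap N}$.
\end{lemma}

\begin{proof}
Put $C=A\cap N$. By homogeneity, $\E[(gf)(g'f)]$ takes the same value $\theta$ for all
$g,g'\in\Aut_C$ such that $gA$ and $g'A$ are free over $C$. Call a sequence $(g_n)$ in
$\Aut_C$ \emph{free} if the sets $g_nA$ are pairwise free over $C$. For a free sequence,
the averages $f_n=\frac1n\sum_{i\le n}g_if$ satisfy
\[
\E[f_nf_m]=\theta+\frac{\E f^2-\theta}{\max\{n,m\}}.
\]
Hence they converge in $L^2$ to some $f^*$ with $\E(f^*)^2=\theta$.

The limit does not depend on the sequence. Given free sequences $(g_n)$ and $(g_n')$, use
\eqref{eq:ext} to choose a third free sequence $(g_n'')$ such that $g_n''A$ is free over
$C$ from both $g_iA$ and $g_i'A$ whenever $i\le n$. The third limit then has inner product
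$\theta$ with each of the first two. All three have squared norm $\theta$, so they are
equal. Since $\Aut_C$ maps free sequences to free sequences, $f^*$ is $\F_C$-measurable.

Now let $V$ be the closure of $A\cup N$, and choose $g_n\in\Aut_N$ so that the sets $g_nV$
are pairwise free over $N$. Since $g_nA\cap N=C$, this is a free sequence. We have
$\E_N[g_nf]=\E_Nf$ for all $n$, so $\E_Nf=\E_Nf^*=f^*$. Thus $\E_Nf$ is $\F_C$-measurable,
and it equals $\E_Cf$.
\end{proof}

\begin{corollary}\label{cor:dup}
Let $N\subseteq A$ be closed, and let $f$ be bounded and $\F_A$-measurable. If
$g\in\Aut_N$ and $gA\cap A=N$, then $\E[(\E_Nf)^2]=\E[f\cdot gf]$.
\end{corollary}

\begin{proof}
Given $\F_N$, the variables $f$ and $gf$ are independent, and both have mean $\E_Nf$.
\end{proof}

\section{A Single Gadget}\label{sec:gadget}
In this section we assume that $T$ satisfies \eqref{eq:cheap}. A tile then contains at most
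$(1-\eps)$ edges of $T$ on average, so it avoids $T$ with probability at least $\eps$. We
show that this remains nearly true after we impose conditions on each half of the tile,
provided that we first discard the vertices at which $T$ is concentrated.

Put $\delta=\eps^S/(8S)$. We assume that $q$ is large enough, in terms of $\delta$ alone,
that
\begin{equation}\label{eq:large}
a\ge\frac2{\delta^2},\qquad
\Bigl(1-\frac1{\delta^2a}\Bigr)^{-2}\le1+\frac\delta3,\qquad
2q^{-1/4}+4a^3q\,e^{-2\sqrt q}\le\delta e^{-4/\delta^2}.
\end{equation}

\begin{definition}
A \emph{block} is an ordered blue clique of order $a$. Blocks $B$ and $B'$ are
\emph{linked} if some isomorphism from $D$ to a gadget takes the line $\ell_{0,0}$ of $P$
to $B$ and the corresponding line of $P'$ to $B'$, where lines are ordered according to a
fixed ordering of $\Fq\cup\{\infty\}$. We denote this gadget by $\Gamma(B,B')$.
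\end{definition}

For a vertex $x$ of a gadget $\Gamma$, let $d_\Gamma(x)$ be the number of edges of
$T[\Gamma]$ at $x$, and put $\rho(x)=\E_{\{x\}}d_\Gamma(x)$. Every vertex of $\U$ lies in a
gadget. Since $D$ is vertex-transitive, any two gadgets through $x$ are related by an
element of $\Aut_{\{x\}}$, so $\rho(x)$ does not depend on $\Gamma$. Summing over the $aq$
vertices on one side of a gadget gives $\E\rho(x)\le q/a$.

\begin{definition}
A vertex $x$ is \emph{light} if $\rho(x)\le\delta^2q$. We write $\chi(x)$ for the indicator
of this event, and $\chi(B)=\prod_{x\in B}\chi(x)$ for a block $B$. For linked blocks $B$
and $B'$, let $s(B,B')$ be the indicator of the event that no edge of $T$ joins $B$ to $B'$.
\end{definition}

Let $\lambda=\E\chi(x)$ and $\gamma=\lambda^a$. Markov's inequality and \eqref{eq:large} give
\[
\lambda\ge1-\frac1{\delta^2a},\qquad\gamma\ge e^{-2/\delta^2}.
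\]
Every subset of a block $B$ is closed. By Lemma~\ref{lem:indep}, the variables $\chi(x)$ for
$x\in B$ are therefore independent, and they are jointly independent of $\F_R$ for any closed
set $R$ disjoint from $B$. In particular, $\E_R\chi(B)=\gamma$.

\begin{lemma}\label{lem:rect}
Let $B$ and $B'$ be linked, and let $R$ be a closed set apart from $\Gamma(B,B')$. Let $u$ be
$\F_{B\cup R}$-measurable and $v$ be $\F_{B'\cup R}$-measurable, with $0\le u\le\chi(B)$ and
$0\le v\le\chi(B')$. Then
\[
\E_R[s(B,B')\,uv]\ge\eps\,\E_R[uv]-4\delta\gamma^2 .
\]
\end{lemma}

\begin{proof}
Write $\E_Ru=\gamma m$ and $\E_Rv=\gamma m'$, so that $m,m'\in[0,1]$. By
Lemma~\ref{lem:indep}, $\E_R[uv]=\gamma^2mm'$. Let $c$ be the number of edges of $T$ between
$B$ and $B'$. Since $s(B,B')\ge1-c$, it suffices to prove
\begin{equation}\label{eq:goal}
\E_R[cuv]\le\gamma^2\bigl((1-\eps)mm'+4\delta\bigr).
\end{equation}
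Identify $\Gamma=\Gamma(B,B')$ with $D$. Lemma~\ref{lem:indep} gives
$\E_R|T[\Gamma]|=\E|T[\Gamma]|\le(1-\eps)q^2$. Below, sums over $pp'$ run over the edges of
$T[\Gamma]$, with $p\in P$ and $p'\in P'$.

\smallskip\noindent\textbf{Step 1:} \textit{Averaging over the tiles.}
For each line $\ell$ of $P$, let $u_\ell$ be the variable obtained by transporting $u$ along
the isomorphism $B\cup R\to\ell\cup R$ that preserves columns and fixes $R$. Put
$U(p)=q^{-1}\sum_{\ell\ni p}u_\ell$. Define $v_{\ell'}$ and $V(p')$ in the same way on $P'$.
Any pair of translations of $P$ and $P'$ extends to an element of $\Aut_R$. Averaging over the
$q^4$ pairs gives
\[
\E_R[cuv]=q^{-2}\,\E_R\sum_{pp'}U(p)V(p').
\]

The union of $R$ with any subset of $P$ is closed, and the lines through $p$ meet only in $p$.
By Lemma~\ref{lem:indep}, the $q$ variables $u_\ell$ with $\ell\ni p$ are conditionally
independent given $\F_{R\cup\{p\}}$. They are related by elements of $\Aut_{R\cup\{p\}}$, so
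they have a common conditional mean $\hat u(p)$. Define $\hat v(p')$ likewise. By Hoeffding's
inequality, the conditional probability given $\F_R$ that one of the $2aq$ differences
$|U(p)-\hat u(p)|$, $|V(p')-\hat v(p')|$ exceeds $q^{-1/4}$ is at most $4aq\,e^{-2\sqrt q}$. All
of these variables lie in $[0,1]$, and $|T[\Gamma]|\le a^2q^2$. Hence, by \eqref{eq:large},
\begin{equation}\label{eq:step1}
\E_R[cuv]\le q^{-2}\,\E_R\sum_{pp'}\hat u(p)\hat v(p')+\delta\gamma^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2:} \textit{Bounding the influence of single vertices.}
From $0\le u_\ell\le\chi(\ell)$ we get $0\le\hat u(p)\le\lambda^{a-1}\chi(p)$. Define $h(p)$ by
\[
\hat u(p)=\lambda^{a-1}\bigl(m\chi(p)+h(p)\bigr),
\]
and define $h'(p')$ from $\hat v(p')$ and $m'$ in the same way. The variable $h(p)$ is
$\F_{R\cup\{p\}}$-measurable, it vanishes unless $p$ is light, and $\E_Rh(p)=0$.

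Fix a line $\ell$, and put $\Phi=\chi(\ell)\sum_{p\in\ell}h(p)$. The $\sigma$-fields
$\F_{R\cup\{p\}}$ with $p\in\ell$ are conditionally independent given $\F_R$, so the cross terms
in $\E_R\Phi^2$ vanish. Therefore
\[
\E_R\Phi^2=\lambda^{a-1}\sum_{p\in\ell}\E_Rh(p)^2
=\sum_{p\in\ell}\E_R[\hat u(p)h(p)]=\E_R[u_\ell\Phi].
\]
By Cauchy--Schwarz, $\E_R\Phi^2\le\E_Ru_\ell^2\le\gamma$, so $\sum_{p\in\ell}\E_Rh(p)^2\le1$.
Summing over all lines gives $\sum_{p\in P}\E_Rh(p)^2\le q$.

Since $\Gamma\cap(R\cup\{p\})=\{p\}$, Lemma~\ref{lem:indep} gives
$\E_{R\cup\{p\}}d_\Gamma(p)=\rho(p)$. As $h(p)=0$ unless $\rho(p)\le\delta^2q$, we obtain
\[
\E_R\sum_{pp'}h(p)^2=\sum_{p\in P}\E_R[\rho(p)h(p)^2]\le\delta^2q^2 .
\]
A second use of Cauchy--Schwarz yields $\E_R\sum_{pp'}|h(p)|\le\delta q^2$. The same bound holds
for $h'$.

\smallskip\noindent\textbf{Step 3:} \textit{Combining the estimates.}
Both $m\chi(p)+h(p)$ and $m'\chi(p')+h'(p')$ lie in $[0,1]$, so their product is at most
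$mm'+|h(p)|+|h'(p')|$. Thus
\[
q^{-2}\,\E_R\sum_{pp'}\hat u(p)\hat v(p')
\le\lambda^{-2}\gamma^2\bigl((1-\eps)mm'+2\delta\bigr)
\le\gamma^2\bigl((1-\eps)mm'+3\delta\bigr),
\]
where we used $\lambda^{-2}\le1+\delta/3$. Together with \eqref{eq:step1}, this proves
\eqref{eq:goal}.
\end{proof}

\section{Finding an Uncovered Clique}\label{sec:clique}
We keep the assumptions of Section~\ref{sec:gadget}. Build a structure $K$ as follows. Take
disjoint blocks $B_1,\dots,B_r$, and for each $i<j$ link $B_i$ to $B_j$ by a gadget $\Gamma_{ij}$
whose other vertices are new. Two of these gadgets meet in at most one block. A clique containing
a new vertex lies in one gadget, so it has order at most $2a<ra$ and contains no red triangle.
Hence $K$ is a system, and $B_1\cup\dots\cup B_r$ is its only clique of order $ra$. In any closed
copy of $K$ in $\U$, the cover $T$ meets this clique, so
\begin{equation}\label{eq:zero}
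\prod_{i<j}s(B_i,B_j)=0 .
\end{equation}

We want to contradict \eqref{eq:zero} by applying Lemma~\ref{lem:rect} to one factor at a time. The
other factors are not of the form that the lemma allows, so we first replace them by step functions.
The argument follows the usual energy-increment and Cauchy--Schwarz steps of the regularity method.
Its one unusual feature is a set $R$ of reference blocks, which lets us classify all other blocks in
a consistent way.

Fix $\xi>0$. Let $B$ and $B'$ be linked, and let $R_1\subseteq R_2\subseteq\cdots$ be such that
$R_n$ is the union of $n$ blocks that are pairwise apart and apart from $\Gamma(B,B')$. Let $\G_n$ be
the $\sigma$-field generated by $\F_{B\cup R_n}$ and $\F_{B'\cup R_n}$. The variables
$s_n=\E[s(B,B')\mid\G_n]$ form a bounded martingale, so we can fix $n$ such that
$\|s_{n'}-s_n\|_2\le\xi/2$ for all $n'\ge n$. Put $R=R_n$. Choose finite partitions
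$(E_\alpha)$ in $\F_{B\cup R}$ and $(E'_\beta)$ in $\F_{B'\cup R}$, and constants
$c_{\alpha\beta}\in[0,1]$, such that
\[
W(B,B')=\sum_{\alpha,\beta}c_{\alpha\beta}\,1_{E_\alpha}1_{E'_\beta}
\]
is within $\xi/2$ of $s_n$ in $L^2$.

All blocks and gadgets considered from now on are apart from $R$. For any two blocks $Y$ and $Z$,
linked or not, define $W(Y,Z)\in[0,1]$ by transporting the first partition from $B\cup R$ to
$Y\cup R$ and the second from $B'\cup R$ to $Z\cup R$, keeping $R$ fixed. For linked blocks, put
\[
F(Y,Z)=s(Y,Z)-W(Y,Z)\in[-1,1].
\]
Suppose that $R'$ is obtained by adding finitely many blocks to $R$, so that the blocks of $R'$ are
pairwise apart and apart from $\Gamma(Y,Z)$. By homogeneity and the choice of $n$ and $W$,
\begin{equation}\label{eq:regular}
|\E[F(Y,Z)\,uv]|\le\xi
\end{equation}
whenever $u$ is $\F_{Y\cup R'}$-measurable, $v$ is $\F_{Z\cup R'}$-measurable, and $|u|,|v|\le1$.

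Given blocks $B$ and $Z$ that are apart, choose a block $Y$ linked to both, with $\Gamma(Y,B)$ and
$\Gamma(Y,Z)$ free over $Y$, and define
\[
\kappa(B,Z)=\E_{B\cup Z\cup R}\bigl[F(Y,B)F(Y,Z)\bigr].
\]
Such a block $Y$ exists by free amalgamation and homogeneity. Any two choices are related by an
element of $\Aut_{B\cup Z\cup R}$, so $\kappa(B,Z)$ does not depend on the choice.

\begin{lemma}\label{lem:kappa}
$\E|\kappa(B,Z)|\le\xi^{1/2}$.
\end{lemma}

\begin{proof}
Let $\sigma(B,Z)$ be the sign of $\kappa(B,Z)$. For pairwise apart blocks $B$, $B^*$, and $Z$, put
\[
J=\E\bigl[\kappa(B,B^*)\,\sigma(B,Z)\,\sigma(B^*,Z)\bigr].
\]
By homogeneity, $J$ does not depend on the three blocks. We evaluate it in two configurations. In
the first, $Y$ and $Z$ are linked and $N=\Gamma(Y,Z)\cup R$. In the second, $Y$ and $Z$ are apart
and $N=Y\cup Z\cup R$.

In either configuration, choose $B$ linked to $Y$ so that $\Gamma(Y,B)$ and $N$ are free over $Y$,
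and put $Q=\E_N[F(Y,B)\sigma(B,Z)]$. By \eqref{eq:ext}, some $g\in\Aut_N$ makes $\Gamma(Y,B)\cup N$
and its image free over $N$. With $B^*=gB$, Corollary~\ref{cor:dup} gives
\[
\E Q^2=\E\bigl[F(Y,B)F(Y,B^*)\,\sigma(B,Z)\sigma(B^*,Z)\bigr].
\]
The closed sets $\Gamma(Y,B)\cup\Gamma(Y,B^*)\cup R$ and $B\cup B^*\cup Z\cup R$ intersect in
$B\cup B^*\cup R$. By Lemma~\ref{lem:indep}, we may replace $F(Y,B)F(Y,B^*)$ by $\kappa(B,B^*)$.
Hence $\E Q^2=J$ in both configurations.

The first configuration gives
\[
\E|\kappa(B,Z)|=\E\bigl[F(Y,B)F(Y,Z)\sigma(B,Z)\bigr]=\E[F(Y,Z)Q]\le J^{1/2}.
\]
In the second, we apply \eqref{eq:regular} to the linked pair $(Y,B)$ with $R'=R\cup Z$, obtaining
$J=\E Q^2=\E[F(Y,B)\,Q\,\sigma(B,Z)]\le\xi$.
\end{proof}

\begin{lemma}\label{lem:upper}
For a closed copy of $K$ apart from $R$, we have $\E\prod_{i<j}W(B_i,B_j)\le S\xi^{1/4}$.
\end{lemma}

\begin{proof}
In \eqref{eq:zero}, replace the $S$ factors $s$ by $W$, one at a time. It suffices to show that each
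replacement changes the expectation by at most $\xi^{1/4}$.

Let $K^j$ be the union of $R$ and the gadgets of $K$ that do not contain $B_j$; this set is closed.
Up to sign, the change at the pair $ij$ is $\E[F(B_i,B_j)\phi\psi]$, where $\phi$ is the product of
the other factors that do not involve $B_j$, and $\psi$ is the product of the remaining other
factors. Thus $\phi$ is $\F_{K^j}$-measurable, $\psi$ is $\F_{K^i}$-measurable, and both lie in
$[0,1]$. Choose $g\in\Aut_{K^j}$ so that $K\cup R$ and its image are free over $K^j$, and put
$B_j^*=gB_j$. By Cauchy--Schwarz and Corollary~\ref{cor:dup},
\[
\bigl(\E[F(B_i,B_j)\phi\psi]\bigr)^2
\le\E\Bigl[\bigl(\E_{K^j}[F(B_i,B_j)\psi]\bigr)^2\Bigr]
=\E\bigl[F(B_i,B_j)F(B_i,B_j^*)\,\psi\cdot g\psi\bigr].
\]
Since $\Gamma_{ij}\cap K^j=B_i$, the gadgets $\Gamma_{ij}$ and $g\Gamma_{ij}$ are free over $B_i$.
The set $K^i\cup gK^i$ is closed, because it meets $K\cup R$ in $K^i$ and meets $g(K\cup R)$ in
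$gK^i$. Its intersection with the closed set $\Gamma_{ij}\cup g\Gamma_{ij}\cup R$ is
$B_j\cup B_j^*\cup R$. By Lemma~\ref{lem:indep}, the last expectation therefore equals
$\E[\kappa(B_j,B_j^*)\,\psi\cdot g\psi]$, which is at most $\xi^{1/2}$ by Lemma~\ref{lem:kappa}.
\end{proof}

\begin{lemma}\label{lem:lower}
For a closed copy of $K$ apart from $R$, we have
$\E\prod_{i<j}W(B_i,B_j)\ge\frac12\eps^S\gamma^r-S\xi$.
\end{lemma}

\begin{proof}
For a set $I$ of pairs $ij$ with $i<j$, put
\[
t(I)=\E\Bigl[\prod_{i=1}^r\chi(B_i)\prod_{ij\in I}W(B_i,B_j)\Bigr].
\]
We claim that $t(I)$ has the same value for all choices of blocks $B_1,\dots,B_r$ such that each
block is disjoint from the closure of $R$ and the other blocks. The blocks of $K$ are one such
choice. Expanding $W$ writes $t(I)$ as a finite linear combination of terms $\E\prod_if_i$, where
$f_i$ is $\F_{B_i\cup R}$-measurable. By repeated use of Lemma~\ref{lem:indep}, such a term equals
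$\E\prod_i\E_Rf_i$. Moving $B_i$ by an element of $\Aut_R$ does not change $\E_Rf_i$, and the claim
follows. The same computation gives $t(\emptyset)=\gamma^r$.

Now let $ij\notin I$. By the claim, we may assume that $B_i$ and $B_j$ are linked, while the other
blocks are pairwise apart and apart from $\Gamma(B_i,B_j)$. Let $R'$ be the union of $R$ and these
other blocks. The integrand of $t(I)$ factors as $uvw$, where $u$, $v$, and $w$ are measurable with
respect to $\F_{B_i\cup R'}$, $\F_{B_j\cup R'}$, and $\F_{R'}$, and
\[
0\le u\le\chi(B_i),\qquad0\le v\le\chi(B_j),\qquad0\le w\le\prod_{l\ne i,j}\chi(B_l).
\]
In particular, $\E w\le\gamma^{r-2}$. Using \eqref{eq:regular}, and then Lemma~\ref{lem:rect} with
$R'$ in place of $R$, we get
\[
t(I\cup\{ij\})\ge\E[s(B_i,B_j)\,uvw]-\xi\ge\eps\,t(I)-4\delta\gamma^r-\xi .
\]
After adding all $S$ pairs, we obtain
$\E\prod_{i<j}W(B_i,B_j)\ge\eps^S\gamma^r-S(4\delta\gamma^r+\xi)$. The lemma follows, since
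$\delta=\eps^S/(8S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $q$ be a prime satisfying \eqref{eq:large}, and suppose that the conclusion fails.
Lemma~\ref{lem:invariant} gives an ergodic invariant random cover satisfying \eqref{eq:cheap}. By
Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\tfrac12\eps^S\gamma^r\le S(\xi+\xi^{1/4})
\]
for every $\xi>0$. The left side is positive and does not depend on $\xi$, a contradiction.
\end{proof}

With Lemma~\ref{lem:key} established, Theorems~\ref{thm:main} and~\ref{thm:simple} are proved.

\end{document}
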